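# The crossover amplitude of the site-diluted Ising model at the percolation threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the quenched site-diluted Ising model on the triangular lattice, we prove that $e^{-2J/T_c(p)}/(p-p_c)$ has a limit as $p\downarrow p_c$. The limit equals $\gamma s$, where $s$ is the end slope of the site–bond percolation threshold and $2/3\le\gamma\le1/\sqrt2$. The heuristic amplitude $(\ln 2)/p_c$ is shown to be false on this lattice. The proof combines a convergent expansion about critical percolation with finite-size criteria that are sharp uniformly as $p\downarrow p_c$.

---

Close to the percolation threshold $p_c$, the critical temperature of a diluted Ising ferromagnet is such that $e^{-2J/T_c}$ is of order $p-p_c$ [1]. This law has been proved for bond dilution [2,3] and for site dilution [4]. The comparison with percolation used in Ref. [3] loses a factor of two, and leaves open even the existence of the amplitude

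$$C_\infty=\lim_{p\downarrow p_c}\frac{e^{-2J/T_c(p)}}{p-p_c}.\tag{1}$$

For bond dilution on the square lattice, Domany obtained $C_\infty=2\ln2$ by a non-rigorous argument [5]. For site dilution, de Queiroz and Stinchcombe [6] observed the exponential law over two decades by strip scaling. Their estimates of the amplitude (6.1, 3.8, 2.3) could not be extrapolated, and they quoted the heuristic value $(\ln2)/p_c$. A recent supercell computation on the square lattice gives $1.616$ [7]. We know of no earlier proof that the limit exists on any planar lattice.

Here we treat site dilution on the triangular lattice, where $p_c=1/2$ and the scaling limit of percolation is known. Let $T_c(p)$ be the supremum of the temperatures with positive disorder-averaged spontaneous magnetisation. Let $p_b(p)$ be the bond threshold of site–bond percolation at site concentration $p$.

**Theorem.** *On the triangular lattice, the limits (1) and $s=\lim_{p\downarrow1/2}(1-p_b(p))/(p-\frac12)$ exist, and*

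$$\frac23\,s\le C_\infty\le\frac{s}{\sqrt2},\qquad \frac83\le s\le4.\tag{2}$$

*In particular, $C_\infty\ge16/9>(\ln2)/p_c$.*

We describe a bond by $t=\tanh(J/T)$. It is *rigid* if $t=1$ and *absent* if $t=0$; bonds touching a vacant site are absent. An environment $\omega$ is a choice of all the $t$'s. Its random-cluster measure $\phi_\omega$ has cluster weight 2 and bond parameters $2t/(1+t)$. We use freely its positive association, its monotonicity in couplings and boundary conditions, and the duality $t^*=(1-t)/(1+t)$ [8]. Open paths and dual-open paths are called the two *colours*. The disorder average is $E$, and $c,C$ are positive constants independent of the large integer $\ell$ introduced below.

Four known facts about site percolation are needed. Let $\alpha(r,R)$ be the critical probability of four alternating arms between radii $r$ and $R$, and put $\alpha(r)=\alpha(1,r)$.

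(i) The function $\alpha$ is quasi-multiplicative, and $\alpha(r,R)\ge c(r/R)^{4/3}$. Six alternating arms have probability at most $C(r/R)^2$. Three disjoint arms in a wedge of angle $4\pi/3$ have probability at most $C(r/R)^{7/5}$. (The exact exponents are $5/4$, $35/12$ and $3/2$ [9,10].)

(ii) Let $\pi_\ell\asymp\alpha(\ell)$ be the critical probability that the centre of an $\ell\times\ell$ rhombus is pivotal for crossing it. Put $a=a_\ell=1/(\ell^2\pi_\ell)$, which tends to zero. Take $p=\frac12+\lambda a$ and an annulus of fixed shape and size of order $\ell$. For bounded $\lambda$, occupied and vacant circuits each have probability bounded below. As $\lambda\to\infty$, the probability of an occupied circuit tends to one, uniformly in large $\ell$ [10,11].

(iii) At $p=1/2$, consider a polygonal domain with finitely many polygonal holes, dilated by $\ell$. The joint law of the occupied connections among finitely many boundary arcs converges as $\ell\to\infty$ [12].

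(iv) Let $Q_r$ be the square of radius $r\ge10$ about a site $x$, and let $e$ be a bond at $x$. A system of *faces* $\Theta$ is a circuit around $Q_R$ made of four paths, alternately occupied and vacant. An object inside is *pivotal* if its state decides whether the two occupied faces are joined inside. There are numbers $\beta(r)\asymp\alpha(r)$ and $b$ such that, at $p=1/2$, uniformly in $\Theta$ as $R/r\to\infty$,

$$P_\Theta(x\text{ piv.})=(1+o(1))\,\beta(r)\,P_\Theta(Q_r\text{ piv.}),\qquad P_\Theta(e\text{ piv.})=(b+o(1))\,P_\Theta(x\text{ piv.}).\tag{3}$$

This is the ratio form of the coupling theorem of Garban, Pete and Schramm (Sec. 3 of Ref. [13]; see also [14]). By that theorem, the laws conditioned on $Q_r$ being pivotal, for two choices of $\Theta$, can be coupled to induce the same well-separated faces around $Q_r$ with probability $1-O((r/R)^c)$. Given the inner faces, $x$ or $e$ is pivotal with probability $O(\alpha(r))$. For $x$ this order is attained when the faces are well separated, and Eq. (3) follows.

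We shall replace the slight weakening of every bond by a strong weakening of a few. Let $\nu=\sum_j\rho_j\delta_{t_j}$ be a finite sum with $\rho_j>0$ and $0\le t_j<1$. In the *defect model* $(\lambda,\nu)$, sites are occupied with probability $\frac12+\lambda a$. A bond between occupied sites independently has value $t_j$ with probability $\rho_ja$, and is otherwise rigid. The argument has seven steps.

**(a)** *Comparison of bond laws.* For an increasing event $A$ and a bond $e$ of value $t$, the random-cluster weights give

$$\phi(A)=\phi(A\mid e\text{ open})-\big[\phi(A\mid e\text{ open})-\phi(A\mid e\text{ closed})\big]\frac{1-t}{1+vt}.\tag{4}$$

Here $v\in[0,1]$ is the probability that the ends of $e$ are joined when $e$ is deleted. Neither $v$ nor the conditional probabilities depend on $t$. Changing one bond at a time, we see that a bond law with a larger mean of $(1-t)/(1+vt)$, for every $v$, gives a smaller $E\phi(A)$. In the defect model this mean is $a\,d_\nu(v)$, where

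$$d_\nu(v)=\sum_j\rho_j\frac{1-t_j}{1+vt_j}.\tag{5}$$

Also, for large $\ell$ the model $(\lambda,\nu+y\delta_0)$ dominates $(\lambda-2y,\nu)$. To see this, assign three bonds to each site, and vacate the site whenever one of them is deleted. The same device shows that (ii) holds for rigid circuits in the defect model.

**(b)** *Finite-size criteria.* Let $B_r(z)$ be the hexagon of radius $r\ell$ about $z$. The *blocks* are the hexagons $B_1(z)$, with $z$ in the sublattice of spacing $\ell$. For an integer $K$, let $A_K$ be the annulus between the boundaries of $B_K(0)$ and $B_{2K}(0)$. Contract each of its two boundaries to a single spin, and let $u_K(\omega)$ be the correlation of these spins. Let $u_K^*$ be the correlation, in the dual model, between the inner and outer faces of $A_K$.

Under any boundary condition, an open crossing of $A_K$ has probability at most $2u_K$, and a dual crossing at most $2u_K^*$. Separated annuli have independent environments. A Peierls argument therefore gives an absolute constant $\epsilon_0$ with the following property. If $Eu_K\le\epsilon_0$, the averaged probability of an open path from a given block to distance $n\ell$ is at most $Ce^{-cn/K}$, and the model is not ordered. If $Eu_K^*\le\epsilon_0$, the same bound holds for dual paths. There are then only finitely many dual circuits around the origin, and the model is ordered.

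By the GHS inequality [15], the magnetisation induced by fixing a union of sets to $+$ is at most the sum of those induced by the separate sets. Apply this to each boundary of $A_K$ in turn, and then use monotonicity. On any torus that contains $B_{3K}(0)$ we obtain

$$u_K\le\sum_{B,B'}\phi^{B,B'}_\omega(B\leftrightarrow B').\tag{6}$$

The sum is over the $O(K^2)$ pairs of blocks meeting the inner and outer boundaries respectively. The superscript means that their bonds are made rigid. The same inequality holds for $u_K^*$, with dual connections and with the bonds of $B,B'$ made absent.

**(c)** *Only finitely many perturbations matter.* Fix $K$, and call the sites and bonds of $A_K$ *locations*. Sample critical site percolation, and treat the states of a set $S$ of $k$ locations as free Boolean variables. The connection between the two boundaries is then a monotone Boolean function $g_S$. Call $S$ *essential* if $g_S$ depends on all $k$ variables. We claim that, for primal or dual connections,

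$$a^k\sum_{|S|=k}P(S\text{ essential})\le C^kk^{-k/3}.\tag{7}$$

The proof uses annulus structures in the spirit of Ref. [16]. Order $S$ as $x_1,\dots,x_k$ so that each $x_j$ maximises the distance $r_j$ to the preceding points, and let $r_1$ be the diameter of $A_K$. For dyadic $\varrho$ with $1\le\varrho\le\min(r_j,\ell)/16$, consider the annulus of radii $\varrho,2\varrho$ about $x_j$. Call it *clean* if no point of $S$ lies at a distance in $[\varrho/2,4\varrho]$ from $x_j$.

Clean annuli do not overlap. Indeed, if one about $x_j$ met one about a later point $x_i$, then $x_i$ would spoil the first.

At most $Ck$ annuli are not clean. A spoiling point lies within $\varrho/4$ of some $x_i$ with $r_i\ge\varrho/4$. Since $0<|x_i-x_j|\le5\varrho<r_j$, we have $i>j$ and hence $r_i\le5\varrho$. Each $i$ thus accounts for boundedly many values of $\varrho$, and for at most one $j$ at each value.

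The clean annuli therefore merge into at most $Ck$ disjoint thick annuli containing no point of $S$. If $S$ is essential, each $x_j$ is pivotal for some states of the others, so four arms cross each thick annulus about it. Beyond the distance from $x_j$ to the boundary, we get instead three arms in a wedge of angle $4\pi/3$. By (i), these are no more likely, up to a constant. Independence and quasi-multiplicativity give

$$P(S\text{ essential})\le C^k\prod_j\alpha(r_j).$$

Now choose the points in decreasing order of the dyadic scale $2^i$ of $r_j$. Those of scale $2^i$ lie within $2^{i+1}$ of the points already chosen, so each has at most $C\min(k4^i,\ell^2)$ possible positions. The multinomial theorem bounds the left side of (7) by

$$\frac1{k!}\Big(Ca\sum_i\min(k4^i,\ell^2)\,\alpha(2^i)\Big)^k\le\frac1{k!}\Big(C\sum_{w=2^i/\ell}\min(kw^2,1)\,w^{-4/3}\Big)^k\le\frac{(Ck^{2/3})^k}{k!}.$$

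This proves (7).

For fixed $k$, the same sum shows that sets with two points within $\delta\ell$ of each other contribute $O(\delta^{2/3})$. Each remaining set has probability at most $C_{k,\delta}\,\alpha(\ell)^k$ of being essential. Hence the contribution of sets with a point in a thin boundary layer is also negligible.

Finally, mark each location independently with probability $O(a)$. The marked locations on which the connection depends form an essential set. By (7), their number is tight as $\ell\to\infty$. This is a form of the stability property of Ref. [17].

**(d)** *The averages $Eu_K$ and $Eu_K^*$ converge.* First, an Ising correlation is determined by its Boolean connection function $g$. Regard the minimal true sets of $g$ as vectors modulo 2. Let $\mathcal O_g$ and $\mathcal E_g$ be the sets of sums of an odd and of an even number of them. If the bonds that are neither rigid nor absent have values $t_1,\dots,t_k$, the correlation is

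$$\Psi_g(t)=\sum_{X\in\mathcal O_g}\prod_{i\in X}t_i\Big/\sum_{X\in\mathcal E_g}\prod_{i\in X}t_i.\tag{8}$$

To check this, contract the rigid bonds and discard those on no simple path between the two spins, which factor out. The minimal true sets are the simple paths. By Menger's theorem, each remaining cycle is the sum of two of them (compare [18]). Thus (8) is the ratio of the high-temperature expansions.

The law of a site is the critical one plus $\lambda a(\delta_1-\delta_0)$. The law of a bond is $\delta_1+a\sum_j\rho_j(\delta_{t_j}-\delta_1)$. Expand the product measure in powers of $a$. By (8), the term belonging to $S$ vanishes unless $S$ is essential. By (7), the series converges uniformly in $\ell$. It remains to treat fixed $k$, with the locations at fixed distinct interior positions on the scale $\ell$.

Take $r\ll R\ll\ell$, both proportional to $\ell$. About each location, explore the interfaces inwards from a fixed small multiple of $\ell$ to radius $R$. By (i), the cases with six or more crossing interfaces contribute $O((R/\ell)^{2/3}\pi_\ell^k)$. Otherwise an essential set has four faces $\Theta_i$ about each location.

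The exterior then defines a Boolean function $g_\Theta$ of the $k$ events that the occupied faces of $\Theta_i$ are joined inside. For a function $g$ depending on all its variables, up to the above error,

$$P(g_S=g)=E\Big[\mathbf 1\{g_\Theta=g\}\prod_iP_{\Theta_i}(\text{location }i\text{ piv.})\Big].$$

The same formula holds when the locations are replaced by squares $Q_r$, each wholly occupied or wholly vacant. Apply (3) to these two formulas, and also to $\pi_\ell$. If $S$ contains $k'$ bonds, we find

$$\frac{P(g_S=g)}{\pi_\ell^k}=b^{k'}\,\frac{P(\text{the }k\text{ squares have function }g)}{P(Q_r\text{ is pivotal in the rhombus})^k}+\text{error}.\tag{9}$$

The error tends to zero with $r/R$ and $R/\ell$, uniformly in large $\ell$. The ratio on the right converges by (iii), so the left side converges. Applying the same reasoning to two consecutive rhombi gives $a_{\ell+1}/a_\ell\to1$.

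In the main term, each location acts as a single bond between two occupied faces, so (8) applies to sites as well, with $t\in\{0,1\}$. There are three bonds per site. Dominated convergence now gives

$$\lim_{\ell\to\infty}Eu_K=U_K(m):=\sum_{k\ge0}\frac1{k!}\sum_gM_K(g)\int\Psi_g\,dm^{\otimes k},\tag{10}$$

$$m=\lambda(\delta_1-\delta_0)+3b\sum_j\rho_j(\delta_{t_j}-\delta_1).\tag{11}$$

Here $M_K(g)$ is the integral over positions of the limit of (9) with $k'=0$. It does not depend on $\lambda$ or $\nu$.

In the dual model, each location acts as a bond of value $t^*$ between two vacant faces. Critical percolation is symmetric under the exchange of occupied and vacant sites. Therefore

$$\lim_{\ell\to\infty}Eu_K^*=U_K(m^*),\tag{12}$$

where $m^*$ is the image of $m$ under $t\mapsto t^*$.

**(e)** *Forcing rare blocks costs only a small change of $\lambda$.* In steps (e)–(g), lengths are in units of $\ell$. The *block model* is obtained from $(\lambda,\nu)$ by declaring each block independently *strong* with probability $h(1+\mu)$, *cut* with probability $h(1-\mu)$, and otherwise neutral. Here $|\mu|\le1/2$. Bonds in a strong block become rigid, and all other bonds in a cut block become absent.

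On a large torus, let $F(\omega)$ be the $\phi_\omega$-probability of an open cluster of diameter at least $K/2$, or one minus that of such a dual cluster. For large $K$, this increasing function is *screened*: it does not depend on the couplings inside a rigid or vacant circuit of bounded size. We claim that for each $\eta>0$ there is $h>0$, independent of $\ell$, $K$ and the torus, such that

$$E_{\lambda-\eta}F\le E_{\rm block}F\le E_{\lambda+\eta}F.\tag{13}$$

We prove a differential inequality of Aizenman–Grimmett type [19]. Start from concentration parameter $\lambda$ or $\lambda-\eta$, and let blocks be strong or cut with probabilities $h_+$ and $h_-$. In addition, give each block centre $z$ a switch, which is on with probability $q$. When on, it occupies each site of $B_{10}(z)\setminus B_5(z)$ independently with probability $\eta'a$. Choose $\eta'$ so that all switches together raise $\lambda$ by at most $\eta$. We keep $q,h_\pm$ below a small constant $q_0$.

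Let $\omega^{z,r}$ and $\omega_{z,r}$ be $\omega$ with $B_r(z)$ made rigid and absent, respectively. Put

$$X_z=E[F(\omega^{z,30})-F(\omega_{z,30})],\quad Y_z=E[F(\omega^{z,5})-F(\omega)],\quad Z_z=E[F(z\text{ on})-F(z\text{ off})].$$

Then $|\partial_{h_\pm}EF|\le\sum X_z$ and $\partial_qEF=\sum Z_z$.

Let $\omega'$ be obtained by resampling all variables that affect $B_{60}(z)\setminus B_{30}(z)$. By (ii), with probability at least $c$ this annulus has a rigid circuit in $\omega$ and a vacant one in $\omega'$. Condition on the other variables. Screening and the Harris inequality give

$$E[F\mid\text{rigid circuit}]\ge EF(\omega^{z,30}),\qquad E[F\mid\text{vacant circuit}]\le EF(\omega_{z,30}).$$

Hence $X_z\le CE|F(\omega)-F(\omega')|$.

Partition the sites and bonds into cells, one inside each block, and perform the resampling one cell or switch at a time. Resampling the variables of cell $z'$, together with the state of its block, changes $F$ in mean absolute value by at most $2Y_{z'}$. Resampling switch $z'$ changes it by at most $Z_{z'}$. Thus

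$$\sum X_z\le C_1\sum(Y_z+Z_z),\tag{14}$$

where $C_1$ does not depend on $q_0$ once $q_0$ is small.

Next fix $\zeta>0$. By (ii), a switch of sufficiently large rate $\eta''a$ would create a rigid circuit in $B_{10}(z)\setminus B_5(z)$ with probability near one. By (c), applied to the dual crossing, some bounded number $k$ of its sites suffices for this, again with probability near one. The actual switch is a thinning of this one. So, outside a set of environments of probability $\zeta$, it creates a rigid circuit with conditional probability at least $c_\zeta=\frac12(\eta'/\eta'')^k$.

Call $z$ *good* if this holds, and no switch or block affecting $B_{10}(z)$ is active. For small $q_0$, this fails with probability at most $2\zeta$. Goodness depends only on variables whose effect lies within $B_{30}(z)$, so the bad case contributes at most $2\zeta X_z$ to $Y_z$. Screening bounds the contribution of the good case, and we get

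$$Y_z\le Z_z/c_\zeta+2\zeta X_z.$$

Taking $\zeta\le1/(4C_1)$ in (14) yields $|\partial_{h_\pm}EF|\le C\,\partial_qEF$.

For small $h$, integrate from $(q,h_+)=(0,2h)$ to $(q_0,0)$, with $h_-=0$ and starting parameter $\lambda$. This gives the upper bound in (13). Integrating from $(q,h_-)=(0,0)$ to $(q_0,2h)$, with $h_+=0$ and starting parameter $\lambda-\eta$, gives the lower bound.

**(f)** *One of the two criteria holds in the block model.* Let $\nu^\pm$ be obtained by adding $\pm\xi$ to $\ln[t_j/(1-t_j)]$ for every $t_j>0$. We claim that there is $D_0=D_0(h,\xi)$ such that, for each large $\ell$ and some $D\le D_0$, one of the following holds:

- $Eu_D\le\epsilon_0$ in the block model with $\mu=-1/2$ and $\nu^-$;
- $Eu_D^*\le\epsilon_0$ in the block model with $\mu=1/2$ and $\nu^+$.

Work on the rhombic torus of side $2^{5M}$, with $M$ large. The averaged measure $P$ is positively associated and has all the symmetries of the block lattice. Any bounded region can be forced to either colour with probability at least $c$.

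*We first find circuits at $\mu=0$*, adapting Tassion's argument [20]. By duality and reflection, for each $n$ one colour crosses the $n\times n$ rhombus in each direction with probability at least $1/2$. The same colour serves for at least $M/2$ of the scales $n=2^i$, $M\le i\le2M$. We use only that colour and those scales.

Let $y_n^+$ be the largest height such that a left–right crossing ending at or above it has probability at least $1/8$. Define $y_n^-$ likewise from below. A crossing ending in the *window* $[y_n^-,y_n^+]$ then has probability at least $1/4$. Put $w_n=\max(y_n^+-y_n^-,30)$. Since $30\le w_n\le4^M$, there are scales $n'\le n/2$ with $w_n\le32w_{n'}$.

At scale $n$, some interval $I$ of length $w_{n'}/3$ on the right side receives a crossing with probability at least $c$. Combine this event, its image under a half-turn, and a top–bottom crossing. With probability at least $c$ we obtain a *link*: a path in the rhombus from the image $I'$ of $I$ to $I$.

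At scale $n'$, combine crossings ending at or above $y_{n'}^+$ and at or below $y_{n'}^-$, their half-turn images, and a top–bottom crossing. With probability at least $c$ we obtain a connected *joint*, which arches over a window on each side of the small rhombus.

Translate a link so that $I$ lies in the right window of a joint. It arrives from the left and starts outside the small rhombus, so it meets the joint. The same holds for a link with $I'$ in the left window. If $w_{n'}=30$, use instead a bounded forced region as the joint.

Alternating links and joints gives a periodic chain of width $O(n)$ that advances by at least $n/2$ per period. Six rotated copies of a sufficiently long chain, with a bounded number of periods, contain a circuit. Thus, for some $R\asymp n$, the event $O_z$ of a circuit around $B_R(z)$ in $B_{3R}(z)$ has probability at least $c$.

*We next raise this probability.* Suppose the colour is dual; the other case is identical after exchanging the colours and reversing the signs of $\mu$ and $\xi$. Let $W_i$ be the union of the $O_z$ over block centres $z\in B_i(0)$. Put $j=\lfloor\sqrt R\rfloor$, and take $j\le i\le R/4$.

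Let $I_z$ be the difference in $P(W_i)$ between making all blocks within distance 10 of $z$ cut and making them all strong. Changing these blocks one at a time gives

$$-\partial_\mu P(W_i)\ge c\sum_zI_z.$$

Sample $\phi_\omega$ bond by bond from independent uniform variables, as in Ref. [21]. This is monotone in $\omega$. Group all the variables of a cell, with the state of its block, into one coordinate. The probability that coordinate $z$ can affect $W_i$ is at most $I_z$. The influence inequality for product spaces [22] therefore gives

$$\sum_zI_z\ge c\,P(W_i)\,(1-P(W_i))\ln\frac1{2\max_zI_z}.\tag{15}$$

Call $i$ *regular* at $\mu$ if $P(W_{i+j})-P(W_{i-j})\le R^{-1/4}$. By monotonicity in $i$, at most $2R^{3/4}$ values are not regular. A translate of $W_i$ by at most $j$ lies between $W_{i-j}$ and $W_{i+j}$. For regular $i$, it follows that $|I_z-I_{z'}|\le CR^{-1/4}$ whenever $|z-z'|\le j$.

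Hence either $\max I_z\le2CR^{-1/4}$, or $\sum I_z\ge cR^{3/4}$. Using (15) in the first case, we get in both

$$-\partial_\mu\ln\frac{P(W_i)}{1-P(W_i)}\ge c\ln R.$$

By Fubini's theorem, some $i$ is regular for half of the values $\mu\in[-1/4,0]$. Integrating, we find that at $\mu=-1/4$ a dual circuit surrounds $B_{R/2}(0)$ in $B_{4R}(0)$ with probability at least $1-R^{-\kappa}$. Here $\kappa=\kappa(h)\in(0,1]$.

*We finally deduce the criterion*, by a Hamming-distance argument as in Refs. [23,24]. Put $D=\lceil R^{1+\kappa/4}\rceil$. Let $G$ be the event that $B_{3D}(0)$ contains an open path of diameter at least $10R$. A union bound over $O((D/R)^2)$ annuli gives $P(G)\le CR^{-\kappa/2}$ at $\mu=-1/4$.

Call an environment at $\mu=-1/2$ *bad* if $\phi_\omega^{B,B'}(G)>1/2$ for some pair in (6), taken with $K=D$. Make each block strong independently with probability $h/4$. The resulting law is dominated by that at $\mu=-1/4$, and an offending pair is forced with conditional probability at least $c$. So bad environments have probability at most $CR^{-\kappa/2}$.

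In any other environment, fix a pair and let $A=\{B\leftrightarrow B'\}$. Among bonds with $0<t<1$, let $N$ count the open ones, and let $H$ be the least number that must be opened to realise $A$. (If none suffices, $A$ has probability zero.) Outside $G$ we have $H\ge cD/R$, so $\phi^{B,B'}(H)\ge cR^{\kappa/4}$. This remains true when the couplings are lowered.

Since $N+H$ is increasing and $H=0$ on $A$, positive association gives

$$\mathrm{Cov}(N,\mathbf 1_A)\ge\phi^{B,B'}(A)\,\phi^{B,B'}(H).$$

The left side is the derivative of $\phi^{B,B'}(A)$ under a common shift of $\ln[t/(1-t)]$. After passing to $\nu^-$, therefore, $\phi^{B,B'}(A)\le\exp(-c\xi R^{\kappa/4})$. By (6),

$$Eu_D\le CR^{-\kappa/2}+CD^2\exp(-c\xi R^{\kappa/4}).$$

This is below $\epsilon_0$ for large $M$, which proves the claim.

**(g)** *The criteria are uniformly sharp.* Given $\lambda$, $\nu$ and $\eta>0$, there is $K$ such that, for each large $\ell$,

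$$E_{\lambda-\eta,\nu}\,u_K\le\epsilon_0/2\qquad\text{or}\qquad E_{\lambda+\eta,\nu}\,u_K^*\le\epsilon_0/2.\tag{16}$$

By (a), we may choose $\xi$ so small that replacing $\nu$ by $\nu^\pm$ is compensated by a change of $\eta/2$ in $\lambda$. Choose $h$ so that (13) holds with $\eta/2$ for both $\nu^\pm$.

Suppose the first alternative of (f) holds. On the torus of side $20K$, let $F$ be the probability of an open cluster of diameter at least $K/2$. By (b), $E_{\rm block}F\le CK^2e^{-cK/D_0}$. By (13) and (a), the same bound holds in the model $(\lambda-\eta,\nu)$.

Rigid circuits around $B$ and $B'$ have probability at least $c$. Screening and the Harris inequality therefore bound the average of each term of (6) by $C\,EF$. Thus $Eu_K\le CK^4e^{-cK/D_0}$, which is below $\epsilon_0/2$ for large $K$. The second alternative is treated in the same way.

We can now determine the critical curve. Let $\lambda_\ell(\nu)$ be the ordering threshold of the defect model. By (a), it lies between $0$ and $2\sum\rho_j$ for large $\ell$.

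Suppose that $\lambda+\eta<\lambda_\ell(\nu)$ for infinitely many $\ell$. For these $\ell$, the second alternative in (16) is excluded by (b), so the first holds. By (10), $E_{\lambda-\eta,\nu}u_K<\epsilon_0$ then holds for *all* large $\ell$. Hence $\liminf\lambda_\ell(\nu)\ge\lambda-\eta$. This proves that

$$\Lambda(\nu)=\lim_{\ell\to\infty}\lambda_\ell(\nu)$$

exists.

The same argument shows that $U_K(m)<\epsilon_0$ for some $K$ if $\lambda<\Lambda(\nu)$, and that $U_K(m^*)<\epsilon_0$ for some $K$ if $\lambda>\Lambda(\nu)$. The two criteria cannot hold together. Since (10) depends only on $m$, Eq. (11) gives

$$\Lambda(\nu+y\delta_0)=\Lambda(\nu)+3by,\qquad\text{and}\qquad\lambda=\Lambda(\nu)\ \text{ whenever }m=m^*.\tag{17}$$

The second statement locates the self-dual bond distributions of Fisch [25] in the present limit. The first, with $\nu=0$ and $a_{\ell+1}/a_\ell\to1$, shows that $s$ exists and equals $1/(3b)$.

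To bound $b$, let $x$ be pivotal inside four faces. The four interfaces starting between the faces end at $x$, and divide its six neighbours into four arcs. The end sites of each arc are joined to the corresponding face, and no other arc contains a neighbour joined to that face. So, when $x$ is occupied, its pivotal bonds correspond exactly to the occupied arcs of length one.

Four positive lengths summing to six include either two or three ones. By the symmetry between occupied and vacant sites, and the uniformity in (3), the limiting mean number of occupied arcs of length one lies in $[1,3/2]$. This mean equals $12b$, since there are six bonds at $x$ and $x$ is occupied with probability $1/2$. Hence $8/3\le s\le4$.

Now take the actual Ising model, with $t=1-a$ on every bond between occupied sites. For $0<\theta<1$ put $\nu_\theta=\delta_\theta/(1-\theta)$, so that $d_{\nu_\theta}(v)=1/(1+v\theta)$. For large $\ell$,

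$$\frac{\theta}{1+v\theta}\le\frac1{1+v}\le\frac1{1+vt}\le\frac1{1+v\theta}\le\frac\theta{1+v\theta}+1-\theta.$$

By (a), every limit point of the threshold in $\lambda$ lies between $\Lambda(\theta\nu_\theta)$ and $\Lambda(\nu_\theta)$. By (17), these differ by at most $(1-\theta)/s$. Letting $\theta\to1$, we see that the threshold converges to a number $\Lambda_I$.

The same comparison shows that, for $y\ge0$,

$$\begin{aligned}d_\nu(v)\le\frac1{1+v}+y\ \text{ on }[0,1]\quad&\Longrightarrow\quad\Lambda(\nu)\le\Lambda_I+y/s,\\ d_\nu(v)\ge\frac1{1+v}+y\ \text{ on }[0,1]\quad&\Longrightarrow\quad\Lambda(\nu)\ge\Lambda_I+y/s.\end{aligned}\tag{18}$$

First take $\nu=2\sqrt2\,\delta_{\theta_0}$, with $\theta_0=\theta_0^*=\sqrt2-1$. Then $m=m^*$ at $\lambda=\sqrt2/s$, so $\Lambda(\nu)=\sqrt2/s$. Moreover,

$$\frac1{1+v}+\frac1{\sqrt2}-d_\nu(v)=\frac{\theta_0(v-\theta_0)^2}{\sqrt2\,(1+v)(1+v\theta_0)}\ge0.$$

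By (18), $\Lambda_I\ge1/(\sqrt2\,s)$.

Next take $\nu=\rho(\delta_\theta+\delta_{\theta^*})$, with $\rho=1/[2(1-\theta)]$. Then $m=m^*$ at $\lambda=\rho/s$, so $\Lambda(\nu)=\rho/s$. As $\theta\to1$, uniformly in $v\in[0,1]$,

$$d_\nu(v)-\rho-\frac1{1+v}\longrightarrow-\frac1{2(1+v)}-\frac{1+v}4\ge-\frac34.$$

By (18), $\Lambda_I\le3/(4s)$.

Since $a_{\ell+1}/a_\ell\to1$, monotonicity shows that the critical concentration is $\frac12+(\Lambda_I+o(1))(1-t)$ as $t\to1$ through all values. Finally $1-t\sim2e^{-2J/T}$, so the limit (1) exists and equals $1/(2\Lambda_I)$. The two bounds on $\Lambda_I$ give (2), and the theorem is proved. ∎

It is instructive to compare this with earlier results. The inequalities of Ref. [3] confine the limit points of the ratio in (1) to $[s/2,s]$. We have shown that there is a single limit point, and that $\gamma=C_\infty/s$ lies between $0.666$ and $0.708$.

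For bond dilution on the square lattice the analogue of $s$ is 2, so Domany's value corresponds to $\gamma=\ln2$, which is inside this interval. The heuristic value $(\ln2)/p_c$ further assumes $s=1/p_c$, that is, as many pivotal bonds as pivotal sites. That assumption fails here, because $s\ge8/3$. On the square lattice, the numerical value $1.616$ [7] likewise exceeds $(\ln2)/p_c=1.169$.

To summarise, the low-temperature end of the phase boundary of the site-diluted triangular Ising model has a well-defined amplitude. It is a local percolation factor $s$ times a number $\gamma$ fixed by the continuum series (10). The proof does not cover the square lattice studied in Ref. [6], because it uses the percolation scaling limit and the symmetry between occupied and vacant sites. We expect $C_\infty=\gamma s$ to hold there with the same $\gamma$, but this remains a conjecture. Whether $\gamma$ equals $\ln2$ exactly is also left open.

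---

[1] A. Coniglio, Phys. Rev. Lett. **46**, 250 (1981).

[2] T. K. Bergstresser, J. Phys. C **10**, 3831 (1977).

[3] M. Aizenman, J. T. Chayes, L. Chayes and C. M. Newman, J. Phys. A **20**, L313 (1987).

[4] L. Chayes and R. H. Schonmann, Ann. Appl. Probab. **10**, 1182 (2000).

[5] E. Domany, J. Phys. C **11**, L337 (1978).

[6] S. L. A. de Queiroz and R. B. Stinchcombe, Phys. Rev. B **50**, 9976 (1994).

[7] R. Ben Alì Zinati, G. Gori and A. Codello, arXiv:2603.21303 (2026).

[8] G. Grimmett, *The Random-Cluster Model* (Springer, Berlin, 2006).

[9] S. Smirnov and W. Werner, Math. Res. Lett. **8**, 729 (2001).

[10] P. Nolin, Electron. J. Probab. **13**, 1562 (2008).

[11] H. Kesten, Commun. Math. Phys. **109**, 109 (1987).

[12] S. Smirnov, C. R. Acad. Sci. Paris I **333**, 239 (2001); F. Camia and C. M. Newman, Commun. Math. Phys. **268**, 1 (2006); O. Schramm and S. Smirnov, Ann. Probab. **39**, 1768 (2011).

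[13] C. Garban, G. Pete and O. Schramm, J. Amer. Math. Soc. **26**, 939 (2013).

[14] H. Du, Y. Gao, X. Li and Z. Zhuang, arXiv:2205.15901 (2022).

[15] R. B. Griffiths, C. A. Hurst and S. Sherman, J. Math. Phys. **11**, 790 (1970).

[16] C. Garban, G. Pete and O. Schramm, Acta Math. **205**, 19 (2010).

[17] C. Garban, G. Pete and O. Schramm, J. Eur. Math. Soc. **20**, 1195 (2018).

[18] A. Lehman, J. Soc. Indust. Appl. Math. **12**, 687 (1964).

[19] M. Aizenman and G. Grimmett, J. Stat. Phys. **63**, 817 (1991).

[20] V. Tassion, Ann. Probab. **44**, 3385 (2016).

[21] B. T. Graham and G. Grimmett, Ann. Probab. **34**, 1726 (2006).

[22] J. Bourgain, J. Kahn, G. Kalai, Y. Katznelson and N. Linial, Israel J. Math. **77**, 55 (1992); E. Friedgut and G. Kalai, Proc. Amer. Math. Soc. **124**, 2993 (1996); G. Grimmett, S. Janson and J. Norris, arXiv:1207.1780 (2012).

[23] G. Grimmett and M. Piza, Commun. Math. Phys. **189**, 465 (1997).

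[24] H. Duminil-Copin and I. Manolescu, Probab. Theory Relat. Fields **164**, 865 (2016).

[25] R. Fisch, J. Stat. Phys. **18**, 111 (1978).
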